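\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\heading}[1]{\medskip\begin{center}{\bf #1}\end{center}}
\begin{document}
\begin{center}
{\bf \Large Semi-invariants and Frobenius Lie algebras\\[3pt] through logarithmic differentials}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.} Let $\g$ be a finite dimensional Lie algebra over a field $k$ of characteristic zero, which becomes a Frobenius Lie algebra $L$ when a split torus of derivations is adjoined. By a theorem of Ooms, the semicenters of $S(\g)$ and $U(\g)$ are polynomial algebras, whose generators are obtained by factoring the determinant of the structure matrix of $L$. We give a short, self-contained proof of all seven assertions of this theorem. It rests on the linear system satisfied by the logarithmic differential of a semi-invariant. It uses neither the earlier structure theory of Frobenius Lie algebras nor algebraic groups. The extra hypotheses on $k$ and $\g$ in two of the assertions turn out to be unnecessary.

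\heading{1. INTRODUCTION}

Throughout, $k$ is a field of characteristic zero and Lie algebras over $k$ are nonzero and finite dimensional. The semi-invariants of a Lie algebra $\g$ span a subalgebra $Sz(S(\g))$ of its symmetric algebra and a subalgebra $Sz(U(\g))$ of its enveloping algebra, called the semicenters. Ooms [O2, Theorem 3.5] determined both when there is a split torus $T\subset\Der\g$ for which $L=T\oplus\g$ is Frobenius. In that case the irreducible factors of $\Delta=\det([x_i,x_j])$, where $x_1,\ldots,x_n$ is a basis of $L$, freely generate $Sz(S(\g))$, and their symmetrizations freely generate $Sz(U(\g))$. His theorem also describes the index and the weights of $\g$, and compares $\g$ with the common kernel $L_\Lambda$ of the weights of $L$.

The proof in [O2] depends on five pieces of earlier work:
\begin{itemize}
\item[(a)] the description of $Sz(S(L))$, $Sz(U(L))$ and $Z(U(L_\Lambda))$ for Frobenius $L$, due to Delvaux, Nauwelaerts and Ooms [DNO];
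\item[(b)] a result of Moons and Ooms on the descending central series of $L$ [MO, Corollary 6.2];
\item[(c)] the characterization of primitive enveloping algebras [O1];
\item[(d)] the stability of spaces of semi-invariants under derivations [Mon];
\item[(e)] the equality between the index and the transcendence degree of the field of invariants, under suitable hypotheses [O1], [RV], [OV, Proposition 4.1], behind which lies Rosenlicht's theorem.
\end{itemize}
A later account of the subject is [O3]. For algebraic $L$ over an algebraically closed field, the polynomiality of $Sz(S(L))$ also follows from the theory of prehomogeneous vector spaces [SK, \S4]; see the introduction of [Y]. In Ooms' theorem, however, $L$ need not be algebraic.

We prove the whole theorem without appealing to (a)--(e). Since $\Delta\neq0$, each $\mu\in L^*$ determines a rational $1$-form $\omega_\mu$ by the equations $\omega_\mu(\ad x)=\mu(x)$, and $w$ is a semi-invariant of weight $\mu$ exactly when $dw/w=\omega_\mu$. Cramer's rule then shows that the irreducible factors of $w$ divide $\Delta$. One application of the Jacobi identity shows that $w$ lies in $S([L,L])$, and it gives the indices of $\g$ and $L_\Lambda$ at the same time. Euler's identity gives the invariants of $L_\Lambda$. Finally, partial fractions replace (e); they are needed only for the last assertion, $\g=L_\Lambda$.

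The result is slightly stronger than the original. In [O2] the equality $Sz(U(\g))=Z(U(L_\Lambda))$ is stated for algebraically closed $k$, and $\g=L_\Lambda$ requires in addition that $k$ be algebraically closed or $\g$ be algebraic. We need neither restriction.

Several ingredients are borrowed, although we prove them all. Logarithmic differentials of semi-invariants, and the passage from distinct weights to algebraic independence, are familiar from [SK]. The equation for $dw/w$ appears in Poisson form in [OV, Section 2]. Lemmas 2.1 and 2.2 are classical in the theory of Pfaffian equations [J], [CM]. The computation in Lemma 3.1 is the known remark that in a symplectic Lie algebra the orthogonal of the derived ideal is abelian. The weight argument in Proposition 3.4 is that of [OV, Proposition 3.6]. What we contribute is the direct route from these elementary facts to the theorem, notably the proofs of Proposition 3.2(3) and Lemma 3.3.

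\heading{2. PRELIMINARIES AND GENERAL RESULTS}

{\bf (i) Index and semicenter}

Let $L$ be a Lie algebra with basis $x_1,\ldots,x_n$, and let $R$ be the quotient field of $S(L)=k[x_1,\ldots,x_n]$. Each $\ad x$, $x\in L$, extends to a derivation of $R$ preserving the homogeneous components of $S(L)$. Put $A=([x_i,x_j])$ and $\Delta=\det A$. The index of $L$ is
$$i(L)=\dim L-\rank_R A$$
[D, 1.14.13], and $L$ is Frobenius if $i(L)=0$, that is, if $\Delta\ne0$. We write $c(L)=(\dim L+i(L))/2$. A commutative subalgebra of dimension $c(L)$ is called a commutative polarization (CP).

For $\lambda\in L^*$, let $S(L)_\lambda$ be the space of all $w\in S(L)$ with $\ad x(w)=\lambda(x)w$ for every $x\in L$. Its nonzero elements are the semi-invariants of weight $\lambda$; they are proper if $\lambda\neq0$. The set of weights is $\Lambda(L)$, their common kernel is $L_\Lambda$, and $Sz(S(L))=\bigoplus_\lambda S(L)_\lambda$. Every weight is a character, i.e.\ it vanishes on $[L,L]$. Hence $L_\Lambda$ is an ideal containing $[L,L]$. We define $U(L)_\lambda$ and $Sz(U(L))$ in the same way.

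About $U(L)$ we use only the following textbook facts [D, 2.3, 2.4]. The symmetrization $s:S(L)\to U(L)$ is an isomorphism of $L$-modules, which restricts to the symmetrization of any subalgebra. If $w$ is homogeneous, the leading term of $s(w)$ in $\operatorname{gr}U(L)=S(L)$ is $w$. In particular, $s$ maps $S(L)_\lambda$ onto $U(L)_\lambda$, and $S(L)^L$ onto the center $Z(U(L))$.

{\bf (ii) Logarithmic differentials}

Here $S(L)$ is regarded merely as a polynomial ring. Write $\partial_i=\partial/\partial x_i$ and let $\Omega=\bigoplus_i R\,dx_i$ be the space of rational $1$-forms. A form is called polynomial if its coefficients lie in $S(L)$. An irreducible polynomial $u$ does not divide $du$, because some $\partial_iu$ is nonzero and of smaller degree than $u$.

{\bf LEMMA 2.1.} Let $u_1,\ldots,u_p$ be pairwise nonassociated irreducible polynomials and let $a_1,\ldots,a_p\in S(L)$. If $\sum_j a_j\,du_j/u_j$ is polynomial, then $u_j$ divides $a_j$ for each $j$.

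{\bf PROOF.} Multiplying by $u_1\cdots u_p$, we see that $u_j$ divides $a_j\bigl(\prod_{l\neq j}u_l\bigr)du_j$. It divides neither of the last two factors. \hfill$\Box$

The next lemma is used only for Lemma 3.3.

{\bf LEMMA 2.2.} ($k$ algebraically closed) Let $\omega\in\Omega$ be closed, and let $q\neq0$ be a polynomial such that $q\omega$ is polynomial. Then
$$\omega=dh+\sum_j c_j\,\frac{du_j}{u_j},$$
where $h\in S(L)[1/q]$, $c_j\in k$, and the $u_j$ are irreducible factors of $q$.

{\bf PROOF.} We first find such an expression with $h\in R$ and unrestricted irreducible $u_j$. We use induction on $n$, the case $n=0$ being trivial. Write $\omega=\sum a_i\,dx_i$ and $K=k(x_1,\ldots,x_{n-1})$. Expand $a_n$ in partial fractions over $\overline K$ and integrate every term except the simple poles. This gives
$$a_n=\partial_nh+\sum_\theta\frac{c_\theta}{x_n-\theta},\qquad \theta,c_\theta\in\overline K,$$
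where $h\in K(x_n)=R$ because the expansion is Galois invariant.

For $i<n$, extend $\partial_i$ to $\overline K(x_n)$. Differentiating the expansion shows that $\partial_ia_n$ has residue $\partial_ic_\theta$ at $\theta$. But $\partial_ia_n=\partial_na_i$ has no residues, so $\partial_ic_\theta=0$. Applying the $\partial_i$ to the monic minimal equation of $c_\theta$ over $K$, we find that its coefficients lie in $k$. Thus $c_\theta\in k$, and so conjugate poles have equal residues. The sum of the $1/(x_n-\theta)$ over a conjugacy class is $\partial_nu/u$, where $u$ is the minimal polynomial of $\theta$, scaled to be irreducible in $S(L)$. Therefore $a_n=\partial_nh+\sum_j c_j\,\partial_nu_j/u_j$ with $c_j\in k$. The closed form $\omega-dh-\sum_jc_j\,du_j/u_j$ has no $dx_n$ term. Its coefficients consequently lie in $K$, and induction applies.

We may take the $u_j$ pairwise nonassociated and the $c_j$ nonzero. If $h$ has a pole of order $m\geq1$ along an irreducible $u$, then $dh$ has a pole of order $m+1$ there, since $u\nmid du$. The logarithmic terms cannot cancel it. If $h$ has no pole along $u_j$, then nothing cancels the pole of $c_j\,du_j/u_j$. Hence all the $u_j$ and all the poles of $h$ are poles of $\omega$, and so they divide $q$. \hfill$\Box$

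{\bf (iii) The forms \boldmath{$\omega_\mu$}}

We identify $R\otimes_kL$ with $\Omega$ by $a\otimes x\mapsto a\,dx$. Thus $\Omega$ is a Lie algebra over $R$, with $R$-bilinear bracket given by $[dx,dy]=d[x,y]$ for $x,y\in L$. Each $\mu\in L^*$ extends to an $R$-linear function on $\Omega$. Let $e:\Omega\to R$ be the $R$-linear map with $e(dx_i)=x_i$, and put
$$B(\alpha,\beta)=e([\alpha,\beta]),\qquad\alpha,\beta\in\Omega.$$
This alternating form has matrix $A$. The value of $\alpha=\sum a_j\,dx_j$ on the derivation $\ad x$ is $\alpha(\ad x)=\sum a_j[x,x_j]=B(dx,\alpha)$.

Now let $L$ be Frobenius. Then $B$ is nondegenerate and the $\ad x_i$ form an $R$-basis of $\Der_kR$. So for each $\mu\in L^*$ there is a unique $\omega_\mu\in\Omega$ such that
$$\omega_\mu(\ad x)=\mu(x)\quad\mbox{for all }x\in L,$$
or equivalently $B(\gamma,\omega_\mu)=\mu(\gamma)$ for all $\gamma\in\Omega$. It depends linearly on $\mu$, and $\Delta\,\omega_\mu$ is polynomial by Cramer's rule. Since $dw(\ad x)=\ad x(w)$, a nonzero $w\in S(L)$ satisfies
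\begin{equation}
w\in S(L)_\lambda\iff\frac{dw}{w}=\omega_\lambda.\tag{$*$}
\end{equation}

\heading{3. THE MAIN RESULT}

{\bf LEMMA 3.1.} Assume that $L$ is Frobenius.
\begin{itemize}
\item[(1)] $\omega_\lambda\in R\otimes[L,L]$ for every character $\lambda$.
\item[(2)] $i(H)=\dim L-\dim H$ for every ideal $H$ containing $[L,L]$.
\end{itemize}

{\bf PROOF.} (1) Let $\mu$ be any character and put $\alpha=\omega_\lambda$, $\beta=\omega_\mu$. For all $\gamma\in\Omega$ the Jacobi identity gives
$$B(\gamma,[\alpha,\beta])=B([\gamma,\alpha],\beta)-B([\gamma,\beta],\alpha)=\mu([\gamma,\alpha])-\lambda([\gamma,\beta])=0.$$
Hence $[\alpha,\beta]=0$, and so $\mu(\alpha)=B(\alpha,\beta)=e([\alpha,\beta])=0$. Thus $\alpha$ lies in the common kernel of the characters, which is $R\otimes[L,L]$.

(2) Let $\mu_1,\ldots,\mu_p$ be a basis of the annihilator of $H$ in $L^*$. Then the $\omega_{\mu_j}$ form a basis of the $B$-orthogonal of $R\otimes H$. By (1) they lie in $R\otimes H$. So the restriction of $B$ to $R\otimes H$, whose matrix is the structure matrix of $H$, has a kernel of dimension $p$. \hfill$\Box$

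The following statements go back to [DNO], the third one for algebraically closed $k$.

{\bf PROPOSITION 3.2.} Assume that $L$ is Frobenius, and denote by $v_1,\ldots,v_r$ the pairwise nonassociated irreducible factors of $\Delta$.
\begin{itemize}
\item[(1)] The $v_i$ are homogeneous semi-invariants lying in $S([L,L])$, and their weights $\lambda_i$ are linearly independent.
\item[(2)] Up to scalars, the semi-invariants of $S(L)$ are the monomials in the $v_i$. Consequently $\dim S(L)_\lambda\leq1$ for all $\lambda$, $Sz(S(L))=k[v_1,\ldots,v_r]$ is a polynomial algebra in the $v_i$, and $L_\Lambda=\bigcap_i\ker\lambda_i$ has codimension $r$.
\item[(3)] $S(L)^{L_\Lambda}=S(L_\Lambda)^{L_\Lambda}=k[v_1,\ldots,v_r]$.
\end{itemize}

{\bf PROOF.} (1) Let $x\in L$ and let $M$ be the matrix of $\ad x$ on $L$. Applying $\ad x$ to the entries of $A$ yields $M^{\sf T}A+AM$, whence
$$\ad x(\Delta)=\Delta\tr\bigl(A^{-1}(M^{\sf T}A+AM)\bigr)=2\tr(M)\,\Delta.$$
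Write $\Delta=v_i^mQ$ with $v_i\nmid Q$. Then $v_i^m$ divides $mv_i^{m-1}Q\,\ad x(v_i)$, so $v_i$ divides $\ad x(v_i)$. The quotient is a scalar by degree. Thus $v_i$ is a semi-invariant, and it is homogeneous because $\Delta$ is.

By $(*)$ and Lemma 3.1, $dv_i\in R\otimes[L,L]$. In a basis of $L$ extending a basis of $[L,L]$, this says that $v_i$ does not involve the additional variables. Finally, if $\sum c_i\lambda_i=0$ with $c_i\in k$, then $\sum c_i\,dv_i/v_i=0$ by $(*)$, and Lemma 2.1 forces all $c_i=0$.

(2) Let $w=c\prod u_j^{m_j}$ be the factorization of a semi-invariant of weight $\lambda$. The form $\sum m_j\Delta\,du_j/u_j=\Delta\,\omega_\lambda$ is polynomial, so each $u_j$ divides $\Delta$ by Lemma 2.1. Conversely, the monomials in the $v_i$ are semi-invariants. By (1) they have distinct weights, so they are linearly independent. The remaining claims follow.

(3) By (1) we have $k[v_1,\ldots,v_r]\subset S(L_\Lambda)^{L_\Lambda}\subset S(L)^{L_\Lambda}$. It remains to show that every homogeneous $w\in S(L)^{L_\Lambda}$ lies in $k[v_1,\ldots,v_r]$. We use induction on its degree $m$, and may assume $m>0$.

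Choose $y_1,\ldots,y_r\in L$ with $\lambda_i(y_j)=\delta_{ij}$ and put $a_i=\ad y_i(w)$. The $a_i$ are $L_\Lambda$-invariant because $L_\Lambda$ is an ideal. For $x\in L$ we have $x-\sum\lambda_i(x)y_i\in L_\Lambda$, so $\ad x(w)=\sum\lambda_i(x)a_i$. In other words,
$$dw=\sum_ia_i\,\omega_{\lambda_i}=\sum_ia_i\,\frac{dv_i}{v_i}.$$
By Lemma 2.1, $a_i=b_iv_i$ with $b_i\in S(L)$. Each nonzero $b_i$ is $L_\Lambda$-invariant and homogeneous of degree less than $m$, so it lies in $k[v_1,\ldots,v_r]$. Applying $e$ to $dw=\sum b_i\,dv_i$ and using Euler's identity, we get
$$mw=\sum_i(\deg v_i)\,b_iv_i\in k[v_1,\ldots,v_r].\eqno\Box$$

{\bf LEMMA 3.3.} Assume that $L$ is Frobenius. If $t\in L_\Lambda$ and $\ad t$ is diagonalizable on $L$, then $t\in[L,L]$.

{\bf PROOF.} We must show that $\mu(t)=0$ for each character $\mu$. The form $\omega_\mu$ is closed, since the $\ad x$ span $\Der_kR$ and
$$d\omega_\mu(\ad x,\ad y)=\ad x(\mu(y))-\ad y(\mu(x))-\mu([x,y])=0.$$
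Let $u$ be an irreducible factor of $\Delta$ over $\overline k$, scaled so that one coefficient is $1$. It is a semi-invariant, by Proposition 3.2(1) for $L\otimes\overline k$. Write $\ad t(u)=\varepsilon u$. Then $\varepsilon\in k$, as $\ad t$ is diagonalizable over $k$. So the product of the $m$ Galois conjugates of $u$ is a semi-invariant of $S(L)$ on which $\ad t$ acts by $m\varepsilon$. As $t\in L_\Lambda$, we get $\varepsilon=0$.

Now apply Lemma 2.2 over $\overline k$ to $\omega_\mu$ and $q=\Delta$, and write $h=w/\Delta^N$ with $w$ a polynomial. Since $\ad t$ kills every factor of $\Delta$, evaluation on $\ad t$ gives
$$\mu(t)\,\Delta^N=\ad t(w).$$
This element lies in both the kernel and the image of the diagonalizable operator $\ad t$ on $S(L)\otimes\overline k$. It is therefore zero. \hfill$\Box$

By a split torus $T\subset\Der\g$ we mean a vector space of commuting derivations, each diagonalizable over $k$.

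{\bf PROPOSITION 3.4.} Let $L=T\oplus\g$ be the semi-direct product of a Lie algebra $\g$ and a split torus $T\subset\Der\g$. For each $\lambda\in\Lambda(\g)$, the space $S(\g)_\lambda$ is spanned by semi-invariants of $S(L)$, whose weights extend $\lambda$.

{\bf PROOF.} Both $\g$ and $S(\g)$ are direct sums of $T$-weight spaces. If $x\in\g$ has $T$-weight $\alpha\neq0$, then $\ad x$ shifts $T$-weights by $\alpha$. It is therefore nilpotent on each finite dimensional space $S^m(\g)$, and so $\lambda(x)=0$. Thus $\lambda([T,\g])=0$. For $w\in S(\g)_\lambda$, $t\in T$ and $x\in\g$ it follows that
$$\ad x(\ad t(w))=\ad t(\ad x(w))-\ad[t,x](w)=\lambda(x)\ad t(w).$$
Hence $S(\g)_\lambda$ is $T$-stable, and so it is spanned by $T$-weight vectors. \hfill$\Box$

We can now prove [O2, Theorem 3.5], without its extra hypotheses in (2) and (7).

{\bf THEOREM 3.5.} Let $T$ be a split torus of derivations of a Lie algebra $\g$ over $k$, and assume that the semi-direct product $L=T\oplus\g$ is Frobenius. Denote by $v_1,\ldots,v_r$ the pairwise nonassociated irreducible factors of the determinant $\Delta$ of $L$.
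\begin{itemize}
\item[(1)] $Sz(S(\g))$ and $Sz(S(L))$ both equal the polynomial algebra $k[v_1,\ldots,v_r]$.
\item[(2)] $Sz(U(\g))$, $Sz(U(L))$ and $Z(U(L_\Lambda))$ all equal the polynomial algebra $k[s(v_1),\ldots,s(v_r)]$.
\item[(3)] $i(\g)=\dim T$ and $i(L_\Lambda)=\dim L-\dim L_\Lambda=r$.
\item[(4)] $\Lambda(\g)$ consists of the restrictions to $\g$ of the elements of $\Lambda(L)$, and $\g_\Lambda=\g\cap L_\Lambda$.
\item[(5)] $\sum_i\deg v_i\leq c(\g)=c(L)$.
\item[(6)] Every CP of $\g$ is a CP of $L$.
\item[(7)] Suppose that $\g$ has no proper semi-invariants. Then $S(\g)^\g=k[v_1,\ldots,v_r]$, $Z(U(\g))=k[s(v_1),\ldots,s(v_r)]$ and $\g=L_\Lambda$.
\end{itemize}

{\bf PROOF.} Note that $[L,L]\subset\g$.

(1) and (4). By Proposition 3.2, each semi-invariant of $S(L)$ lies in $S(\g)$, where it is a semi-invariant with the restricted weight. Proposition 3.4 gives the reverse inclusions, both for the semicenters and for the weights. The generators are given by Proposition 3.2(2), and intersecting the kernels of the weights gives $\g_\Lambda=\g\cap L_\Lambda$.

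(2) Let $w,w'$ be semi-invariants of $S(L)$ with weights $\lambda,\lambda'$. They are homogeneous by Proposition 3.2. Both $s(w)s(w')$ and $s(ww')$ lie in the one-dimensional space $U(L)_{\lambda+\lambda'}$, and both have leading term $ww'$. So they are equal, and $s$ is an injective algebra homomorphism on $k[v_1,\ldots,v_r]$. Now apply $s$ to (1) and to Proposition 3.2(3).

(3) Take $H=\g$ and $H=L_\Lambda$ in Lemma 3.1(2), and use Proposition 3.2(2).

(5) and (6). By (3), $c(\g)=(\dim\g+\dim T)/2=(\dim L)/2=c(L)$, which proves (6). Since $\Delta$ is the square of the Pfaffian of $A$, the product $v_1\cdots v_r$ divides this Pfaffian, whose degree is $(\dim L)/2$.

(7) The semicenters of $S(\g)$ and $U(\g)$ are now $S(\g)^\g$ and $Z(U(\g))$, so the first two equalities follow from (1) and (2). By (4), $\g\subset L_\Lambda$, whence $L_\Lambda=(T\cap L_\Lambda)\oplus\g$. Each $t\in T$ acts diagonalizably on $L$, so Lemma 3.3 gives $T\cap L_\Lambda\subset T\cap[L,L]=0$. \hfill$\Box$

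\heading{4. EXAMPLES}

1. Take $k=\mathbb R$ and let $\g$ have basis $z,x,y$, with nonzero brackets $[z,x]=y$, $[z,y]=-x$. Let $T$ be spanned by $t=\operatorname{diag}(0,1,1)$. Then $\Delta=v^2$, where $v=x^2+y^2$ is irreducible. The weight of $v$ is $2$ on $t$ and $0$ on $\g$. Hence $L_\Lambda=\g$ and
$$Sz(U(L))=Z(U(\g))=\mathbb R[x^2+y^2].$$
Over $\mathbb C$ the polynomial $v$ splits, and $L_\Lambda$ shrinks to $\langle x,y\rangle$. So the formation of $L_\Lambda$ does not commute with extension of scalars, although Theorem 3.5 holds over each field.

2. Let $L$ be the Lie algebra of [O3, Example 9], with basis $x_1,\ldots,x_4$ and nonzero brackets $[x_1,x_3]=x_3$, $[x_1,x_4]=x_4$, $[x_2,x_3]=x_4$. Here $\Delta=x_4^4$. The characters are spanned by the first two vectors $\mu_1,\mu_2$ of the dual basis, and
$$\omega_{\mu_1}=\frac{dx_4}{x_4},\qquad\omega_{\mu_2}=d\Bigl(\frac{x_3}{x_4}\Bigr).$$
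So both kinds of terms in Lemma 2.2 occur. The function $x_3/x_4$ is an additive relative invariant in the sense of Pike [P], who treats the corresponding decomposition for complex algebraic groups with an open orbit. The element $x_2$ lies in $L_\Lambda$ but not in $[L,L]$. Thus diagonalizability cannot be dropped from Lemma 3.3.

\heading{REFERENCES}

\begin{itemize}
\item[{[CM]}] D. Cerveau, J.-F. Mattei, Formes int\'egrables holomorphes singuli\`eres, Ast\'erisque 97 (1982).
\item[{[D]}] J. Dixmier, Enveloping Algebras, Grad. Stud. Math. 11, Amer. Math. Soc., 1996.
\item[{[DNO]}] L. Delvaux, E. Nauwelaerts, A. I. Ooms, On the semi-center of a universal enveloping algebra, J. Algebra 94 (1985), 324--346.
\item[{[J]}] J.-P. Jouanolou, \'Equations de Pfaff alg\'ebriques, Lecture Notes in Math. 708, Springer, 1979.
\item[{[MO]}] T. Moons, A. I. Ooms, On the Jordan kernel of a universal enveloping algebra, J. Algebra 122 (1989), 211--231.
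\item[{[Mon]}] S. Montgomery, X-inner automorphisms of filtered algebras, Proc. Amer. Math. Soc. 83 (1981), 263--268.
\item[{[O1]}] A. I. Ooms, On Lie algebras with primitive envelopes, supplements, Proc. Amer. Math. Soc. 58 (1976), 67--72.
\item[{[O2]}] A. I. Ooms, Computing invariants and semi-invariants by means of Frobenius Lie algebras, J. Algebra 321 (2009), 1293--1312; arXiv:0806.4178.
\item[{[O3]}] A. I. Ooms, The polynomiality of the Poisson center and semi-center of a Lie algebra and Dixmier's fourth problem, arXiv:1605.04200.
\item[{[OV]}] A. I. Ooms, M. Van den Bergh, A degree inequality for Lie algebras with a regular Poisson semi-center, J. Algebra 323 (2010), 305--322; arXiv:0805.1342.
\item[{[P]}] B. Pike, Additive relative invariants and the components of a linear free divisor, arXiv:1401.2976.
\item[{[RV]}] R. Rentschler, M. Vergne, Sur le semi-centre du corps enveloppant d'une alg\`ebre de Lie, Ann. Sci. \'Ecole Norm. Sup. (4) 6 (1973), 389--405.
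\item[{[SK]}] M. Sato, T. Kimura, A classification of irreducible prehomogeneous vector spaces and their relative invariants, Nagoya Math. J. 65 (1977), 1--155.
\item[{[Y]}] O. Yakimova, Contact Lie algebras, generic stabilisers, and affine seaweeds, arXiv:2412.06585.
\end{itemize}

\end{document}
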